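\documentclass[12pt]{article}

\usepackage{amsmath,amssymb,amsthm,esint}
\usepackage[margin=1in]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\form}{\mathfrak{a}}
\newcommand{\bd}{\partial\Omega}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Tr}{Tr}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\numberwithin{equation}{section}

\begin{document}

\title{Reverse H\"older Conditions and the $L^p$ Regularity Problem
on Domains with Uniformly Rectifiable Boundaries}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent We study constant coefficient elliptic systems of arbitrary order, not necessarily real
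or symmetric, in a bounded open set in $\R^d$ with uniformly rectifiable boundary.
For every $1<p<\infty$, we show that the solvability of the $L^p$ regularity problem is
equivalent to a pair of weak reverse H\"older conditions, and also to the solvability of the
$L^{p'}$ Dirichlet problem for the transposed system. Solvability for some other exponent is
not assumed. If $p\ge 2(d-1)/d$, one reverse H\"older condition suffices.
\end{abstract}

\section{Introduction}

Let $\Omega$ be a bounded open set in $\R^d$, $d\ge2$, and let $\sigma$ be the
$(d-1)$-dimensional Hausdorff measure on $\bd$. We assume that $\bd$ is \emph{uniformly
rectifiable}. This means that for $\xi\in\bd$ and $0<r\le\diam\Omega$, the surface ball
$\Delta(\xi,r)=B(\xi,r)\cap\bd$ has measure comparable to $r^{d-1}$, and a fixed proportion of it
lies in the image of a ball of radius $r$ in $\R^{d-1}$ under a map with uniformly bounded
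Lipschitz constant. No connectivity or corkscrew condition is imposed. We consider the system
$\LL u=0$ of order $2\ell$, where $u$ takes values in $\C^m$ and
\[
\LL=(-1)^\ell\sum_{|\alpha|=|\beta|=\ell}a_{\alpha\beta}D^{\alpha+\beta},\qquad
A(\omega)=\sum_{|\alpha|=|\beta|=\ell}a_{\alpha\beta}\,\omega^{\alpha+\beta}.
\]
The $a_{\alpha\beta}$ are constant complex $m\times m$ matrices, subject only to the
Legendre--Hadamard condition: for some $\mu>0$,
\begin{equation}\label{LH}
\operatorname{Re}\big(A(\omega)z\cdot\bar z\big)\ge\mu|\omega|^{2\ell}|z|^2
\qquad\text{for }\omega\in\R^d,\ z\in\C^m.
\end{equation}
Transposing the matrices gives an operator $\LL^t$, which also satisfies (\ref{LH}).

For $f\in C^\infty(\R^d,\C^m)$, let $u_f$ be the variational solution:
$\LL u_f=0$ in $\Omega$ and $u_f-f\in W^{\ell,2}_0(\Omega)$. Its Dirichlet data are the
restrictions of $D^\alpha f$, $|\alpha|\le\ell-1$, to $\bd$. We measure them as follows.
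Let $k\in\{\ell-1,\ell\}$, and let $P_\xi$ be the Taylor polynomial of $f$ at $\xi$ of degree
$k-1$, with $P_\xi=0$ if $k=0$. Writing $\|\cdot\|_p$ for the norm in $L^p(\sigma)$, we let
$[f]_{k,p}$ be the infimum of $\|g\|_p$ over all $g:\bd\to[0,\infty]$ such that
\begin{equation}\label{hajlasz}
|D^\alpha(f-P_\xi)(\zeta)|\le|\xi-\zeta|^{k-|\alpha|}\big(g(\xi)+g(\zeta)\big)
\qquad\text{for }\xi,\zeta\in\bd,\ |\alpha|\le\ell-1 .
\end{equation}
If $\ell=1$, then $[f]_{0,p}\approx\|f\|_p$ and $[f]_{1,p}$ is the Sobolev seminorm of
Haj\l asz \cite{H}. If $\Omega$ is a Lipschitz domain with connected boundary and $\nabla_t$ is
the tangential gradient, we recover the usual quantities (see Section 7):
\begin{equation}\label{usual}
[f]_{\ell-1,p}\approx\|\nabla^{\ell-1}f\|_p,\qquad
[f]_{\ell,p}\approx\|\nabla_t\nabla^{\ell-1}f\|_p .
\end{equation}

Put $\delta(x)=\dist(x,\bd)$. Let $(w)^*(\xi)$ be the supremum of $|w|$ over
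$\gamma(\xi)=\{x\in\Omega:|x-\xi|<2\delta(x)\}$, and $(w)^*_r(\xi)$ its supremum over
$\gamma(\xi)\cap B(\xi,r)$. The estimate we are concerned with is
\begin{equation}\label{S}
\|(\nabla^ku_f)^*\|_p\le C\,[f]_{k,p}\qquad\text{for all }f\in C^\infty(\R^d,\C^m).
\end{equation}
We call the \emph{$L^p$ regularity problem} for $\LL$ solvable if (\ref{S}) holds with $k=\ell$,
and the \emph{$L^p$ Dirichlet problem} solvable if it holds with $k=\ell-1$.

For real symmetric systems in Lipschitz domains, both problems are solvable when $p$ is near $2$;
see \cite{PV,V} and the survey \cite{BM}. In that setting and for $p>2$, solvability was
characterized by a weak reverse H\"older inequality, by Shen \cite{S1} for the Dirichlet problem and
by Kilty and Shen \cite[Theorem 1.1]{KS} for the regularity problem. Kilty and Shen also showed
that the $L^p$ regularity and $L^{p'}$ Dirichlet problems are equivalent when $\ell=1$, asked
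whether this persists for higher order systems, and confirmed it for $\Delta^2$ in \cite{KS2}.
For the Laplacian, Mourgoglou and Tolsa \cite{MT} established this duality, with Haj\l asz data,
in corkscrew domains with uniformly rectifiable boundaries. Their joint work with Poggi
\cite{MPT} treats real scalar equations with variable coefficients by way of the Poisson problem,
and some implications between the Poisson and Dirichlet problems were extended to second order
systems in \cite{MZ}. For $\Delta^\ell$, solvability in rough domains whose unit normal is small in
BMO was obtained in \cite{AMMM}.

In this paper we extend the characterization of Kilty and Shen to all exponents, all systems
satisfying (\ref{LH}), and all uniformly rectifiable boundaries. Functions in
$W_0^{\ell,2}(\Omega)$ will always be extended by zero. By a \emph{null solution} of $\LL$ in a ball
$B$ we mean a function $u\in W^{\ell,2}(B)$ such that $\LL u=0$ in $B\cap\Omega$ and
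$\varphi u\in W^{\ell,2}_0(\Omega)$ for all $\varphi\in C_0^\infty(B)$. We say that $\LL$ satisfies the
\emph{weak reverse H\"older condition} $(H)_{k,p}$ if there are $C,r_0>0$ such that
\begin{equation}\label{H}
\left(\fint_{\Delta(\xi,r)}|(\nabla^ku)^*_r|^p\,d\sigma\right)^{1/p}
\le C\left(\fint_{B(\xi,4r)}|\nabla^ku|^2\,dx\right)^{1/2}
\end{equation}
whenever $\xi\in\bd$, $0<r<r_0$, and $u$ is a null solution of $\LL$ in $B(\xi,4r)$.
This local form of the condition appears, as a necessary one, in \cite[Remark 4.2]{KS}.

\begin{thm}\label{main}
Let $\Omega$ be a bounded open set with uniformly rectifiable boundary, let $\LL$ satisfy
(\ref{LH}), and let $1<p<\infty$, $\frac1p+\frac1{p'}=1$. Then the following are equivalent.
\begin{enumerate}
\item The $L^p$ regularity problem for $\LL$ is solvable.
\item $\LL$ satisfies $(H)_{\ell,p}$ and $\LL^t$ satisfies $(H)_{\ell-1,p'}$.
\item The $L^{p'}$ Dirichlet problem for $\LL^t$ is solvable.
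\end{enumerate}
\end{thm}

The condition on $\LL^t$ cannot be omitted in general. Indeed, $\Delta^2$ satisfies
$(H)_{2,p}$ for all $p\le2$ in Lipschitz domains, whereas its regularity problem
may fail for $p<6/5$ when $d=4$ \cite{KS2}. This condition is, however, automatic in a range that
includes all $p\ge2$, and all $p>1$ in the plane.

\begin{thm}\label{interval}
Let $\Omega$ and $\LL$ be as in Theorem \ref{main}, and let $\mathcal I$ be the set of
$p\in(1,\infty)$ for which the $L^p$ regularity problem is solvable. Then $\mathcal I$ is an open
interval, possibly empty. If $p>1$ and $p\ge 2(d-1)/d$, then $p\in\mathcal I$ if and only if $\LL$
satisfies $(H)_{\ell,p}$.
\end{thm}

For second order systems in Lipschitz domains, Shen \cite{S2} extrapolated the solvability of the
Dirichlet problem up to the dual exponent $2(d-1)/(d-2)$.

In Lipschitz domains our results can be put in the terms of \cite{KS}. There a problem is called
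\emph{uniquely solvable} if, for each array $(f_\alpha)$ in the $L^p(\sigma)$ closure of the
arrays $(D^\alpha f)_{|\alpha|\le k}$, exactly one solution $u$ has $(\nabla^ku)^*\in L^p$ and
$D^\alpha u\to f_\alpha$ nontangentially a.e.\ for $|\alpha|\le\ell-1$, and
$\|(\nabla^ku)^*\|_p$ is controlled by the corresponding right hand side in (\ref{usual}).

\begin{thm}\label{lipschitz}
Let $\Omega$ be a bounded Lipschitz domain with connected boundary. If the conditions of
Theorem \ref{main} hold, then the $L^p$ regularity problem for $\LL$ and the $L^{p'}$ Dirichlet
problem for $\LL^t$ are uniquely solvable. Conversely, these conditions follow from the unique
solvability of the first problem if $p\ge2(d-1)/d$. They follow from that of either problem, for
any $p$, if $A(\omega)$ is real and symmetric.
\end{thm}

The geometric setting of Theorem \ref{main} is the natural one. For the Laplacian in a corkscrew
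domain with Ahlfors regular boundary, solvability for some $p$ forces uniform rectifiability
\cite{HLMN}. Also, $[f]_{1,p}$ cannot be replaced by $\|\nabla_tf\|_p$, even in chord-arc domains
\cite{MT}. We do not know whether the converse in Theorem \ref{lipschitz} holds for nonsymmetric
systems when $p<2(d-1)/d$, since the solutions then need not have finite energy a priori.

The characterizations in \cite{S1,KS} are proved by extrapolating from the $L^2$ theory, and those
in \cite{MT,MPT} use positivity. We have neither at our disposal. The main new step, in Section 3,
is an iteration over scales: the reverse H\"older conditions make null solutions decay on average,
and the decay is pointwise except on a Carleson family of cubes where the boundary is not flat.
Two other ideas are adapted from \cite{MT,MPT}. We pass through estimates for the Poisson problem,
and we treat boundary data by solving in the Lipschitz domains of a corona decomposition.

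Section 2 introduces the Poisson estimates. Sections 3 and 4 deal with the reverse H\"older
conditions. The duality is established in Sections 5 and 6, where the proof of Theorem \ref{main}
is completed. Theorems \ref{interval} and \ref{lipschitz} are proved in Section 7.

Throughout, $\diam\Omega=1$, $k\in\{\ell-1,\ell\}$, and $k'=2\ell-1-k$ is the other of these two
numbers. The dot product is bilinear, and $M$ is the uncentered Hardy--Littlewood maximal operator
on $\bd$. We fix the usual fundamental solution $\Gamma$ of $\LL$. For $|\gamma|=2\ell-1$, the kernel
$D^\gamma\Gamma$ has Fourier transform $(i\omega)^\gamma A(\omega)^{-1}$; it is odd, homogeneous of
degree $1-d$, and real analytic away from the origin.

\section{Preliminary estimates}

Let
\[
\form(u,v)=\sum_{|\alpha|=|\beta|=\ell}\int_\Omega a_{\alpha\beta}D^\beta u\cdot D^\alpha v\,dx .
\]
By (\ref{LH}) and the Lax--Milgram lemma, $\LL$ and $\LL^t$ have inverses
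$G,G^t:W^{-\ell,2}(\Omega)\to W_0^{\ell,2}(\Omega)$, and
\begin{equation}\label{reciprocity}
\int_\Omega G\phi_1\cdot\phi_2=\form(G\phi_1,G^t\phi_2)=\int_\Omega\phi_1\cdot G^t\phi_2 .
\end{equation}
For an array $h=(h_\beta)_{|\beta|=j}$ we write $\dv^jh=(-1)^j\sum D^\beta h_\beta$.

We recall three standard facts. Let $B=B(\xi,r)$ with $\xi\in\bd$. First, the complement of
$\Omega$ has $(d-1)$-dimensional Hausdorff content at least $cr^{d-1}$ in $B$. Hence the Poincar\'e
inequality
\begin{equation}\label{poincare}
\|\nabla^ju\|_{L^a(B)}\le Cr\|\nabla^{j+1}u\|_{L^a(B)},\qquad 0\le j<\ell,\quad 1\le a<\infty,
\end{equation}
holds for $u\in W_0^{\ell,2}(\Omega)$ and for null solutions in $B$ (see \cite{Maz}). Second,
Caccioppoli's inequality and interpolation show that a null solution in $B$ satisfies
\begin{equation}\label{cacc}
\sum_{j\le\ell}r^j\left(\fint_{B(\xi,\theta r)}|\nabla^ju|^2\right)^{1/2}\le C_\theta\fint_B|u|,
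\qquad 0<\theta<1 .
\end{equation}
Third, Fubini's theorem and the covering estimate
$|\{|w|>\lambda\}|\le C\sigma(\{(w)^*>\lambda\})^{d/(d-1)}$ give, respectively,
\begin{equation}\label{solid}
\int_{B\cap\Omega}|w|\le Cr\int_{\Delta(\xi,3r)}(w)^*_{2r}\,d\sigma,\qquad
\|w\|_{L^{pd/(d-1)}(\Omega)}\le C\|(w)^*\|_p .
\end{equation}

Let $\DD=\bigcup_{j\ge0}\DD_j$ be a system of dyadic cubes on $\bd$ \cite{Ch,DS1}, with
$\DD_0=\{\bd\}$. A cube $Q\in\DD_j$ has size $r_Q=2^{-j}$, contains a surface ball
$\Delta(x_Q,cr_Q)$, and has diameter at most $C_1r_Q$, where $C_1\ge1$. Moreover, for some
$\epsilon>0$,
\begin{equation}\label{thin}
\sigma\{\xi\in Q:\dist(\xi,\bd\setminus Q)\le tr_Q\}\le Ct^\epsilon\sigma(Q).
\end{equation}
Put $B_Q=B(x_Q,8C_1r_Q)$, so that $B_R\subset B_Q$ if $R$ is a descendant of $Q$. A family
$\mathcal F\subset\DD$ is a \emph{Carleson family} if
$\sum_{Q\in\mathcal F,\,Q\subset R}\sigma(Q)\le C\sigma(R)$ for all $R\in\DD$. In that case
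\begin{equation}\label{carleson}
\sum_{Q\in\mathcal F}\sigma(Q)\inf_Qh\le C\int_{\bd}h\,d\sigma\qquad\text{for }h\ge0 .
\end{equation}
A \emph{tree} is a family of descendants of one of its members, the top, which contains with each
cube all the cubes between it and the top. We use the corona decomposition of David and Semmes
\cite{DS1,DS2} in its bilateral form (see \cite[Lemma 2.2]{HMM}).

\begin{thm}\label{corona}
For each $\eta\in(0,1)$, $\DD$ can be partitioned into bad cubes and trees so that the bad cubes
and the tops form a Carleson family. For each tree there is a rotated graph $\Sigma$ of an
$\eta$-Lipschitz function such that every cube $Q$ of the tree satisfies
\begin{equation}\label{flat}
\dist(\cdot,\Sigma)\le\eta r_Q\ \text{ on }\bd\cap B_Q,\qquad
\dist(\cdot,\bd)\le\eta r_Q\ \text{ on }\Sigma\cap B_Q .
\end{equation}
\end{thm}

To each cube we attach the Whitney regions, possibly empty,
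\begin{align*}
W_Q&=\{x\in\Omega:\ \delta(x)\ge r_Q,\ \dist(x,Q)\le4r_Q\},\\
W_Q^*&=\{x\in\Omega:\ \delta(x)\ge r_Q/2,\ \dist(x,Q)\le5r_Q\}\subset B_Q .
\end{align*}
Every $x\in\Omega$ satisfies $B(x,r_Q/2)\subset W_Q$ for some $Q$. So there is a smooth partition
of unity $\{\varphi_Q\}$ on $\Omega$ with $\varphi_Q\ge0$ supported in $W_Q$ and
$|\nabla^j\varphi_Q|\le C_jr_Q^{-j}$. Put $\chi_n=\sum_{r_Q\ge2^{-n}}\varphi_Q$.
For $j\ge0$ and $\xi\in\bd$, define
\begin{gather*}
\Phi_j(v;\xi,r)=r^{-j}\fint_{B(\xi,r)}|v|,\qquad \MM_jv(\xi)=\sup_{r>0}\Phi_j(v;\xi,r),\\
\TT_j\phi=\sum_{Q\in\DD}r_Q^{j+1}\|\phi\|_{L^\infty(W_Q^*)}1_Q .
\end{gather*}
The next lemma is a form of Carleson duality; compare \cite{HR,MPT}.

\begin{lemma}\label{dual}
Let $1<p<\infty$, and let $v\in L^1(\Omega)$ be extended by zero. Then
\[
\|\MM_jv\|_p\approx\sup\left\{\Big|\int_\Omega v\cdot\phi\Big|:\ \phi\in C_0^\infty(\Omega),\
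\|\TT_j\phi\|_{p'}\le1\right\}.
\]
\end{lemma}

\begin{proof}
The supremum is at most $C\|\MM_jv\|_p$, as one sees by summing
\begin{equation}\label{pairing}
\int_{W_Q}|v||\phi|\le Cr_Q^{j+1}\|\phi\|_{L^\infty(W_Q^*)}\int_Q\MM_jv\,d\sigma .
\end{equation}
For the converse, put $v_Q=r_Q^{-j-d}\int\varphi_Q|v|$ and $V=\sup_Qv_Q1_Q$. If $W_Q$ meets
$B(\xi,r)$, then $r_Q\le r$ and $Q\subset\Delta(\xi,Cr)$. Summing
$\int\varphi_Q|v|\le Cr_Q^{j+1}\int_QV\,d\sigma$ over these cubes gives $\MM_jv\le CMV$.
It therefore suffices to bound finite sums $\sum v_Q\int_{E_Q}h\,d\sigma$, where the sets
$E_Q\subset Q$ are disjoint, $h\ge0$ and $\|h\|_{p'}\le1$. Such a sum is the supremum of
$|\int v\cdot\phi|$ over the functions
\[
\phi=\vartheta\sum_Qr_Q^{-j-d}\Big(\int_{E_Q}h\,d\sigma\Big)\varphi_Q,
\qquad \vartheta\text{ smooth},\ |\vartheta|\le1 .
\]
For $b\ge0$ we have $\int b\,\TT_j\phi\,d\sigma\le C\sum\int_{E_Q}h\,Mb\,d\sigma\le C\|b\|_p$.
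Thus $\|\TT_j\phi\|_{p'}\le C$.
\end{proof}

We say that $\LL$ satisfies the \emph{Poisson estimate} $(P)_{k,p}$ if
\[
\|\MM_k(G\phi)\|_p\le C\|\TT_{k'}\phi\|_p\qquad\text{for all }\phi\in C_0^\infty(\Omega).
\]
Lemma \ref{dual} and (\ref{reciprocity}) show that
\begin{equation}\label{Pdual}
\LL\text{ satisfies }(P)_{k,p}\quad\Longleftrightarrow\quad\LL^t\text{ satisfies }(P)_{k',p'} .
\end{equation}

\section{Sufficiency of the weak reverse H\"older conditions}

In this section we derive the Poisson estimate from the two local conditions. We write $q=p'$.

\begin{thm}\label{suff}
If $\LL$ satisfies $(H)_{\ell,p}$ and $\LL^t$ satisfies $(H)_{\ell-1,q}$, then $\LL^t$ satisfies
$(P)_{\ell-1,q}$.
\end{thm}

The proof uses three lemmas. The first is a self-improving property.

\begin{lemma}\label{improve}
If $\LL$ satisfies $(H)_{k,p}$, then there is $p_1>p$ such that
\begin{equation}\label{improved}
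\left(\fint_{\Delta(\xi,r)}|\MM_k(u1_{B(\xi,3r)})|^{p_1}d\sigma\right)^{1/p_1}
\le C\,\Phi_k(u;\xi,4r)
\end{equation}
for all $\xi\in\bd$, $0<r\le2C_1$, and null solutions $u$ in $B(\xi,4r)$.
In particular, $\LL$ satisfies $(H)_{k,p_1}$.
\end{lemma}

\begin{proof}
Put $w=u1_{B(\xi,3r)}$. Let $Q\subset\Delta(\xi,2r)$ be a cube with $r_Q\le cr$, where $c$ is small,
and let $s_Q=\sup_{\rho\ge r_Q}\Phi_k(w;x_Q,\rho)$. For $\zeta\in Q$, the supremum of
$\Phi_k(w;\zeta,\rho)$ over $\rho\ge r_Q$ is comparable to $s_Q$. By (\ref{poincare}) and
(\ref{solid}), the supremum over $\rho<r_Q$ is at most
$CM\big(1_{\Delta(x_Q,Cr_Q)}(\nabla^ku)^*_{Cr_Q}\big)(\zeta)$. Hence the maximal theorem,
(\ref{H}) and (\ref{cacc}) yield
\[
\left(\fint_Q|\MM_kw|^p\,d\sigma\right)^{1/p}\le Cs_Q\le C\inf_Q\MM_kw .
\]
Thus $|\MM_kw|^p$ is a dyadic $A_1$ weight on each such cube. By the reverse H\"older inequality
for these weights, we may replace $p$ on the left by some $p_1>p$. When $r_Q\approx cr$ we have
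$s_Q\le C\Phi_k(u;\xi,4r)$, and (\ref{improved}) follows by covering. For the last assertion, use
(\ref{poincare}) and the interior estimate $(\nabla^ku)^*_r\le C\MM_kw$ on $\Delta(\xi,r)$.
\end{proof}

For a cube $Q$, let $\Phi_Q(v)=\Phi_{\ell-1}(v;x_Q,8C_1r_Q)$ be the normalized average of $|v|$
over $B_Q$. The condition on $\LL$ controls the contribution of the sources in $B_Q$.

\begin{lemma}\label{source}
Suppose that $\LL$ satisfies $(H)_{\ell,p}$, and let $s=p_1'<q$. For $\phi\in C_0^\infty(\Omega)$,
put $g=\{M(|\TT_\ell\phi|^s)\}^{1/s}$. Then, for every $Q\in\DD$,
\[
\Phi_Q\big(G^t(\phi1_{B_Q})\big)\le C\inf_Qg .
\]
\end{lemma}

\begin{proof}
Let $|h|\le1_{B_Q}$, and let $R_0$ be any cube of the same generation as $Q$. We claim that
\begin{equation}\label{claim}
\left(\fint_{R_0}|\MM_\ell(Gh)|^{p_1}d\sigma\right)^{1/p_1}\le Cr_Q^\ell .
\end{equation}
For $R=R_0$ and for its descendants, put $u_R=G(h1_{B_R})$. Let $z_{R_0}=Gh-u_{R_0}$, and otherwise
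let $z_R=u_{\hat R}-u_R$, where $\hat R$ is the parent of $R$. The energy estimate and
(\ref{poincare}) give
\begin{equation}\label{energy}
\|\nabla^\ell Gh\|_{L^2}\le Cr_Q^{\ell+d/2},\qquad
\|\nabla^\ell u_R\|_{L^2}+\|\nabla^\ell z_R\|_{L^2}\le Cr_R^{\ell+d/2}.
\end{equation}
Now $z_R$ is a null solution in $B_R$. By Lemma \ref{improve} with $r=2C_1r_R$, and by
(\ref{poincare}), the function $Z_R=\MM_\ell(z_R1_{\frac34B_R})$ satisfies
$(\fint_RZ_R^{p_1})^{1/p_1}\le Cr_R^\ell$.

Fix $\zeta\in R_0$, and let $R_0\supset R_1\supset\cdots$ be the successive cubes containing $\zeta$.
If $r_{R_n}/2<\rho\le r_{R_n}$, we write $Gh=z_{R_0}+\dots+z_{R_n}+u_{R_n}$ and obtain from
(\ref{poincare}) and (\ref{energy}) that
\[
\Phi_\ell(Gh;\zeta,\rho)\le\sum_{j\ge0}Z_{R_j}(\zeta)+Cr_Q^\ell .
\]
For $\rho>r_Q$ the same two estimates give the bound $Cr_Q^\ell$. As a function of $\zeta$, the
$j$th term has $L^{p_1}$ average at most $C2^{-j\ell}r_Q^\ell$ on $R_0$. This proves (\ref{claim}).

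Finally, use (\ref{reciprocity}) and sum (\ref{pairing}) over the Whitney regions that meet $B_Q$.
By (\ref{claim}) and H\"older's inequality,
\[
\Big|\int h\cdot G^t(\phi1_{B_Q})\Big|\le\int_{B_Q}|Gh||\phi|
\le C\int_{\Delta(x_Q,Cr_Q)}\MM_\ell(Gh)\,\TT_\ell\phi\,d\sigma
\le Cr_Q^{\ell+d-1}\inf_Qg .
\]
The lemma follows on taking the supremum over $h$.
\end{proof}

The condition on $\LL^t$, together with the geometry, controls the remaining sources.

\begin{lemma}\label{decay}
Suppose that $\LL^t$ satisfies $(H)_{\ell-1,q}$. There are an integer $J$ and a Carleson family
$\mathcal F$ with the following property. Let $v$ be a null solution of $\LL^t$ in $B_Q$, and let $R$
range over the descendants of $Q$ with $r_R=2^{-J}r_Q$. Then
\begin{gather}
\sum_R\Phi_R(v)^q\sigma(R)\le2^{-q}\,\Phi_Q(v)^q\sigma(Q),\label{mean-decay}\\
\max_R\Phi_R(v)\le\tfrac12\Phi_Q(v)\qquad\text{if }Q\notin\mathcal F.\label{max-decay}
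\end{gather}
\end{lemma}

\begin{proof}
Put $r=2C_1r_Q$ and $\tau=2^{3-J}<1/2$, and let $w(\zeta)=\Phi_{\ell-1}(v;\zeta,\tau r)$.
Note that $\Phi_R(v)\le Cw(\zeta)$ for $\zeta\in R$, with $C$ independent of $J$.
By (\ref{poincare}), Fubini's theorem and (\ref{cacc}),
\[
\fint_Qw^2\,d\sigma\le C(\tau r)^2\fint_Q\fint_{B(\zeta,\tau r)}|\nabla^\ell v|^2\,dx\,d\sigma(\zeta)
\le C\tau r^{2-d}\int_{B(x_Q,2r)}|\nabla^\ell v|^2\le C\tau\,\Phi_Q(v)^2 .
\]
Also, by Lemma \ref{improve}, the $L^{q_1}$ average of $w$ on $Q$ is at most $C\Phi_Q(v)$ for some
$q_1>q$. Hence its $L^q$ average is at most $C\tau^\theta\Phi_Q(v)$ for some $\theta>0$.
This gives (\ref{mean-decay}) for all large $J$.

Next we show that there is $C_*$ such that, for each $\tau$, one has
\begin{equation}\label{pointwise}
\sup_Qw\le C_*\tau\,\Phi_Q(v)
\end{equation}
whenever (\ref{flat}) holds for an $\eta$-Lipschitz graph with $\eta=\eta(\tau)$ small enough.
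Otherwise take counterexamples $v_n$, $\zeta_n$ with $\eta_n\to0$. Translate and rescale so that
$B_Q=B(0,4)$ and $\Phi_Q(v_n)=1$. By (\ref{cacc}) we may assume that $v_n\to v$ weakly in
$W^{\ell,2}(B(0,3))$, with norm at most $C$. We may also assume that the graphs converge to a
hyperplane $\Pi$ through $0$, and that $\zeta_n\to\zeta\in\Pi$, where $|\zeta|\le1/2$.

A closed ball in $B(0,3)\setminus\Pi$ eventually misses the rescaled boundary. On such a ball $v_n$
is either a solution or zero, so $\LL^tv=0$ off $\Pi$. For fixed small $t$ and large $n$, the set
$\{x\in B(0,2):\dist(x,\Pi)<t\}$ is covered, with bounded overlap, by balls of radius $3t$ centered
on the rescaled boundary. By (\ref{poincare}), the integral of $|\nabla^jv|^2$ over this set is at
most $Ct^2$ for $j\le\ell-1$. Therefore $v$ has zero Dirichlet data on $\Pi\cap B(0,2)$.
Regularity up to a flat boundary gives $|v|\le C\dist(\cdot,\Pi)^\ell$ in $B(0,1)$, and so
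\[
\lim_{n\to\infty}\Phi_{\ell-1}(v_n;\zeta_n,\tau)=\Phi_{\ell-1}(v;\zeta,\tau)\le C\tau,
\]
with $C$ independent of $\tau$. This is a contradiction if $C_*>C$.

Now fix $J$ so large that (\ref{mean-decay}) holds and (\ref{pointwise}) implies (\ref{max-decay}).
We take for $\mathcal F$ the bad cubes of Theorem \ref{corona} with $\eta=\eta(\tau)$.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{suff}]
Let $v=G^t\phi$, let $g$ be as in Lemma \ref{source}, and put $g_Q=\inf_Qg$. Given $Q$, write
$v=v_1+v_2$ with $v_1=G^t(\phi1_{B_Q})$. Then $v_2$ is a null solution in $B_Q$. For $R$ as in
Lemma \ref{decay}, let $\kappa_R=\Phi_R(v_2)/\Phi_Q(v_2)$, with $0/0=0$. Since $J$ is fixed and
$B_R\subset B_Q$, we have $\kappa_R\le C$ and $\Phi_R(v_1)\le C\Phi_Q(v_1)$. By Lemma \ref{source},
there is $C_2$ such that $\Phi_Q(v_1)\le C_2g_Q$ and
\[
\Phi_R(v)\le\kappa_R\Phi_Q(v)+C_2g_Q .
\]
Consider the excess $e_Q=(\Phi_Q(v)-2C_2g_Q)_+$. Because $g_R\ge g_Q$,
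\[
e_R\le\kappa_Re_Q+(2\kappa_R-1)_+\,C_2g_Q .
\]
By (\ref{max-decay}), the last term vanishes unless $Q\in\mathcal F$. Put
\[
X_j^q=\sum_{Q\in\DD_{jJ}}e_Q^q\,\sigma(Q),\qquad
Y_j^q=\sum_{Q\in\DD_{jJ}\cap\mathcal F}g_Q^q\,\sigma(Q).
\]
Then (\ref{mean-decay}) gives $X_{j+1}\le\frac12X_j+CY_j$. Moreover $X_0=0$, since $v=v_1$ for
$Q=\bd$. It follows from (\ref{carleson}) that
\[
\sum_jX_j^q\le C\sum_jY_j^q\le C\|g\|_q^q .
\]
With $Q$ ranging over $\bigcup_j\DD_{jJ}$, we have
\[
\MM_{\ell-1}v\le C\sup_Q\Phi_Q(v)1_Q\le Cg+C\Big(\sum_Qe_Q^q1_Q\Big)^{1/q}.
\]
Since $s<q$, we conclude that $\|\MM_{\ell-1}v\|_q\le C\|g\|_q\le C\|\TT_\ell\phi\|_q$.
\end{proof}

\section{Necessity of the weak reverse H\"older conditions}

As in \cite{S1,KS}, we cut off a null solution and correct it by a potential. Solvability for
intermediate exponents is not yet known, so we interpolate with the energy estimate instead.

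\begin{thm}\label{nec}
If $\LL$ satisfies (\ref{S}), then it satisfies $(H)_{k,p}$.
\end{thm}

\begin{proof}
For smooth $f$, Taylor's formula gives $\Phi_k(f-P_\xi;\xi,r)\le C\MM_0(\nabla^kf)(\xi)$.
Comparing $P_\xi$ with $P_\zeta$ on $B(\zeta,|\xi-\zeta|)$, we see that (\ref{hajlasz}) holds with
$g=C\MM_0(\nabla^kf)$.

Let $Th=\nabla^kG\dv^{k'}h$. If $h\in C_0^\infty(\Omega)$ and $f=\Gamma*\dv^{k'}h$, then
$G\dv^{k'}h=f-u_f$ in $\Omega$. Also $\nabla^kf=K*h$, where the entries of $K$ are, up to sign,
derivatives of $\Gamma$ of order $2\ell-1$. Hence (\ref{S}) and (\ref{solid}) imply that
\begin{equation}\label{T}
\|\MM_0(Th)\|_p+\|Th-K*h\|_{L^{pd/(d-1)}(\Omega)}\le C\|\MM_0(K*h)\|_p .
\end{equation}
Both $|K*h|$ and $\MM_0(K*h)$ are bounded by a multiple of the Riesz potential
$I_1|h|=|x|^{1-d}*|h|$. Define $a_0$ by $d/a_0=1+(d-1)/p$, so that $1<a_0<\min(p,d)$.
The trace inequality of Adams \cite[Theorem 7.2.2]{AH} states that
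\begin{equation}\label{adams}
\|I_1|h|\|_p\le C\|h\|_{L^{a_0}(\R^d)} .
\end{equation}
Write $1/a^*=1/a-1/d$, so that $a_0^*=pd/(d-1)$. We obtain
\begin{equation}\label{T2}
\|\MM_0(Th)\|_p+\|Th\|_{L^{a_0^*}(\Omega)}\le C\|h\|_{L^{a_0}(\Omega)},
\end{equation}
which extends to $h\in L^2\cap L^{a_0}$ by density. If $a_0>2$, then $d\ge3$. In this case the
energy estimate and Sobolev's inequality show that $T:L^a\to L^{a^*}$ for $a=2d/(d+2)$ if $k=\ell$,
and for $a=2$ if $k=\ell-1$. By the Riesz--Thorin theorem,
\begin{equation}\label{T3}
T:L^a(\Omega)\to L^{a^*}(\Omega)\qquad\text{for }2\le a\le a_0 .
\end{equation}

Now let $u$ be a null solution in $B(\xi,4r)$. Let $B$ be a concentric ball with radius in
$(3r,4r]$, and let $\varphi\in C_0^\infty(B)$ satisfy $|\nabla^i\varphi|\le Cr^{-i}$. For
$\phi\in C_0^\infty(\Omega)$ we have
$\form(\varphi u,\phi)=\form(\varphi u,\phi)-\form(u,\varphi\phi)$. After at most one integration by
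parts in each term, this is a sum of integrals of products $\nabla^i\varphi\,\nabla^ju\,\nabla^n\phi$
with $i+j+n=2\ell$, $j\le k$ and $n\le k'$. Thus (\ref{poincare}) gives, for $a\ge2$,
\[
|\form(\varphi u,\phi)|\le Cr^{-1}\|\nabla^ku\|_{L^a(B)}\|\nabla^{k'}\phi\|_{L^{a'}(B)} .
\]
If $\nabla^ku\in L^a(B)$, the Hahn--Banach theorem provides $h$, supported in $B\cap\Omega$, with
\[
\nabla^k(\varphi u)=Th,\qquad\|h\|_{L^a}\le Cr^{-1}\|\nabla^ku\|_{L^a(B)} .
\]
Start with $a=2$ and, if $a_0>2$, apply (\ref{T3}) finitely many times on shrinking balls. This
bounds the $L^{\max(2,a_0)}$ average of $\nabla^ku$ on $B(\xi,7r/2)$ by the right hand side of
(\ref{H}). Finally, take $B=B(\xi,7r/2)$ and $\varphi=1$ on $B(\xi,3r)$. Then
$(\nabla^ku)^*_r\le C\MM_0(Th)$ on $\Delta(\xi,r)$ by interior estimates, and (\ref{H}) follows from
(\ref{T2}) and H\"older's inequality.
\end{proof}

\section{Duality, part I: from boundary data to the Poisson estimate}

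This section and the next show that (\ref{S}) is equivalent to a Poisson estimate.

\begin{thm}\label{dualI}
If $\LL$ satisfies (\ref{S}), then $\LL^t$ satisfies $(P)_{k',p'}$.
\end{thm}

\begin{proof}
Let $K$ and $T$ be as in Section 4. We first show that
\begin{equation}\label{potential}
\|\MM_0(K*h)\|_p\le C\|\TT_0h\|_p\qquad\text{for }h\in C_0^\infty(\Omega).
\end{equation}
On a uniformly rectifiable set, the maximal singular integral with a smooth odd kernel,
homogeneous of degree $1-d$, is bounded on $L^s(\sigma)$ for $1<s<\infty$ \cite{DS1,DS2}.
Together with $Mb$, it dominates the nontangential maximal function of $K*(b\sigma)$ relative to
$\R^d\setminus\bd$. As in (\ref{solid}), it follows that
\begin{equation}\label{CZ}
\|\MM_0(K*(b\sigma))\|_s\le C_s\|b\|_s .
\end{equation}

We move each piece $\varphi_Qh$ to the boundary. Put
\[
c_Q=r_Q\|h\|_{L^\infty(W_Q^*)},\qquad b_Q=\frac{1_Q}{\sigma(Q)}\int\varphi_Qh,\qquad
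w_Q=K*(\varphi_Qh-b_Q\sigma).
\]
Then $|b_Q|\le Cc_Q1_Q$. Hence $b=\sum b_Q$ satisfies $|b|\le C\TT_0h$, and
$K*h=K*(b\sigma)+\sum w_Q$. The first term is handled by (\ref{CZ}).

For the sum, fix $s>p$. By (\ref{CZ}) and $|K*(\varphi_Qh)|\le Cc_Q$, the $L^s$ average of
$\MM_0w_Q$ on $4B_Q\cap\bd$ is at most $Cc_Q$. We also have $\int_{2B_Q}|w_Q|\le Cc_Qr_Q^d$.
Since $\varphi_Qh-b_Q\sigma$ has total mass zero, $|w_Q(x)|\le Cc_Qr_Q^d|x-x_Q|^{-d}$ outside $2B_Q$.
Consequently
\[
\MM_0w_Q(\xi)\le Cc_Q\big(r_Q/|\xi-x_Q|\big)^{d-\frac12}\qquad\text{for }\xi\in\bd\setminus4B_Q .
\]
For $g\ge0$ these bounds and $s'<p'$ give
\[
\sum_Q\int g\,\MM_0w_Q\,d\sigma\le C\sum_Qc_Q\int_Q\{M(g^{s'})\}^{1/s'}d\sigma
\le C\|\TT_0h\|_p\|g\|_{p'} .
\]
This proves (\ref{potential}).

By (\ref{poincare}), (\ref{T}) and (\ref{potential}), we have
$\|\MM_k(G\dv^{k'}h)\|_p\le C\|\TT_0h\|_p$. For $\phi\in C_0^\infty(\Omega)$, Lemma \ref{dual} now
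yields
\[
\Big|\int h\cdot\nabla^{k'}G^t\phi\Big|=\Big|\int G\dv^{k'}h\cdot\phi\Big|
\le C\|\TT_0h\|_p\|\TT_k\phi\|_{p'} .
\]
Using (\ref{poincare}) and Lemma \ref{dual} once more, we obtain
$\|\MM_{k'}(G^t\phi)\|_{p'}\le C\|\MM_0(\nabla^{k'}G^t\phi)\|_{p'}\le C\|\TT_k\phi\|_{p'}$.
\end{proof}

\section{Duality, part II: from the Poisson estimate to boundary data}

We now prove the converse of Theorem \ref{dualI}.

\begin{thm}\label{dualII}
If $\LL^t$ satisfies $(P)_{k',p'}$, then $\LL$ satisfies (\ref{S}).
\end{thm}

We need to approximate smooth functions by solutions near an almost flat graph.

\begin{lemma}\label{graph}
There is $\eta\in(0,1)$ with the following property. Let $k\ge1$, and let $\Sigma$ be the graph, in
some orthonormal coordinates, of an $\eta$-Lipschitz function $\psi$ on $\R^{d-1}$. Suppose that $f$
is smooth, is supported in a ball of radius $r$, and satisfies $|\nabla^kf|\le\lambda$. Then there
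are a solution of $\LL U=0$ in $\R^d\setminus\Sigma$ and a function $H$ with
$\|H\|_{L^2(\R^{d-1})}\le C\lambda r^{(d-1)/2}$ such that
\[
|(U-f)(y,\psi(y)+t)|\le|t|^kH(y)\qquad\text{for a.e. $y$ and all }t\ne0 .
\]
\end{lemma}

We postpone the proof of the lemma and deduce the theorem first.

\begin{proof}[\bf Proof of Theorem \ref{dualII}]
Let $f$ be smooth, let $g\in L^p(\sigma)$ satisfy (\ref{hajlasz}), and put $g_1=g+Mg$. Let $\pi_Q$
be the average over $\zeta\in Q$ of the Taylor polynomials of $f$ at $\zeta$ of degree $\ell-1$,
and set $F=\sum\varphi_Q\pi_Q$. Since $|\nabla^j(F-f)|\le C_f\delta^{\ell-j}$ for $j\le\ell$, we have
$F-f\in W_0^{\ell,2}(\Omega)$. Averaging (\ref{hajlasz}) in $\zeta$ gives
\begin{equation}\label{F}
|F(x)-P_\xi(x)|\le C\delta(x)^kg_1(\xi)\qquad\text{if }|x-\xi|\le10C_1\delta(x).
\end{equation}
Interior estimates for $u_f-P_\xi$ then show that $(\nabla^ku_f)^*\le C\MM_k(u_f-F)+Cg_1$.

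Let $\phi\in C_0^\infty(\Omega)$, $v=G^t\phi$, and $g_2=\MM_{k'}v+\TT_k\phi$. By hypothesis,
$\|g_2\|_{p'}\le C\|\TT_k\phi\|_{p'}$. Furthermore
\[
\int(u_f-F)\cdot\phi=\form(u_f-F,v)=-\form(F,v),
\]
and $\chi_nv\to v$ in $W^{\ell,2}$ by (\ref{poincare}). In view of Lemma \ref{dual}, it suffices to
prove that, uniformly in $n$,
\begin{equation}\label{bilinear}
|\form(F,\chi_nv)|\le C\int_{\bd}Mg_1\,Mg_2\,d\sigma .
\end{equation}

Apply Theorem \ref{corona} with the $\eta$ of Lemma \ref{graph}, and regard each bad cube as a tree
with one element. We subdivide the trees as follows. Given a top $Q_0$, let
$\lambda_i=4\fint_{Q_0}g_i\,d\sigma$. Keep those cubes $Q$ of the tree that contain a point $\xi_Q$
with
\begin{equation}\label{stop}
g_1(\xi_Q)\le\lambda_1,\qquad g_2(\xi_Q)\le\lambda_2 .
\end{equation}
They form a tree with top $Q_0$. The maximal cubes among the others have total measure at most
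$\sigma(Q_0)/2$, and we repeat the construction with these as tops. All the tops so obtained still
form a Carleson family. Finally, discard the cubes with $r_Q<2^{-n}$. By (\ref{carleson}),
estimate (\ref{bilinear}) will follow once we show, for each of the resulting finite trees
$\mathbf T$, that
\begin{equation}\label{tree}
|\form(F,\chi v)|\le C\lambda_1\lambda_2\,\sigma(Q_0),\qquad\text{where }
\chi=\sum_{Q\in\mathbf T}\varphi_Q .
\end{equation}

We first estimate $b_Q=r_Q^{k+1}\|\LL^t(\chi v)\|_{L^\infty(W_Q)}$ for $Q\in\mathbf T$. Call $Q$ an
\emph{edge cube} if $W_Q^*$ meets $W_{Q'}$ for some $Q'\notin\mathbf T$. For the other cubes,
$\chi=1$ on $W_Q^*$. By interior estimates and (\ref{stop}),
\[
r_Q^j|\nabla^jv|\le C\lambda_2r_Q^{k'}+Cr_Q^{2\ell}\|\phi\|_{L^\infty(W_Q^*)}
\qquad\text{on }W_Q,\quad j<2\ell .
\]
Hence $b_Q\le Cr_Q^{k+1}\|\phi\|_{L^\infty(W_Q^*)}$, with an additional term $C\lambda_2$ for edge
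cubes. At any point, $\sum_{Q\in\mathbf T}r_Q^{k+1}\|\phi\|_{L^\infty(W_Q^*)}1_Q$ is at most
$\TT_k\phi(\xi_R)\le\lambda_2$, where $R$ is the smallest cube of $\mathbf T$ containing that point.

To count the edge cubes, let $\mathcal E(R)$ consist of those cubes $S$, equal to $R$ or descended
from it, for which $r_S\ge r_R/C$ or $\dist(S,\bd\setminus R)\le Cr_S$. By (\ref{thin}),
$\|\sum_{S\in\mathcal E(R)}1_S\|_2^2\le C\sigma(R)$. An edge cube $Q$ and the corresponding $Q'$ have
comparable sizes, and $\dist(Q,Q')\le Cr_Q$. If $Q'$ is not a descendant of $Q_0$, then
$Q\in\mathcal E(Q_0)$. Otherwise $Q'\in\mathcal E(R)$, where $R$ is one of the maximal descendants of
$Q_0$ not in $\mathbf T$; these cubes $R$ are disjoint. By duality and the maximal theorem,
replacing each $Q'$ by its boundedly many neighbors $Q$ increases the $L^2$ norm of the sum of
indicators by at most a constant factor. We conclude that
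\begin{equation}\label{b}
\Big\|\sum_{Q\in\mathbf T}b_Q1_Q\Big\|_2\le C\lambda_2\,\sigma(Q_0)^{1/2}.
\end{equation}

Next, if $\LL U=0$ near the support of $\chi$, then
\begin{equation}\label{subtract}
|\form(F,\chi v)|=\Big|\int(F-U)\cdot\LL^t(\chi v)\Big|
\le\sum_{Q\in\mathbf T}b_Q\,r_Q^{-k-1}\int_{W_Q}|F-U| .
\end{equation}
If $k=0$, or if $\mathbf T$ consists of a bad cube, we take $U=P_{\xi_{Q_0}}$, and (\ref{tree})
follows from (\ref{F}) and (\ref{b}).

In the remaining case, (\ref{hajlasz}) and (\ref{stop}) allow us to apply Whitney's extension theorem
\cite[Chapter VI]{St} to the polynomials $P_{\xi_Q}$ on the finite set $\{\xi_Q:Q\in\mathbf T\}$.
In view of (\ref{F}), this produces a function $f_1$ with
\begin{equation}\label{f1}
|\nabla^kf_1|\le C\lambda_1\ \text{ in }\R^d,\qquad
|F-f_1|\le C\lambda_1r_Q^k\ \text{ on }W_Q\text{ for }Q\in\mathbf T .
\end{equation}
Subtract $P_{\xi_{Q_0}}$ from both $F$ and $f_1$; this does not change $\form(F,\chi v)$. After
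cutting off and mollifying, we may then assume that $f_1\in C_0^\infty(2B_{Q_0})$ and that
(\ref{f1}) still holds. Apply Lemma \ref{graph} to $f_1$ and the graph $\Sigma$ of the tree.
By (\ref{flat}), each $W_Q$ is disjoint from $\Sigma$ and lies within distance $Cr_Q$ of it.
Regarding $H$ as a function on $\Sigma$, we get
\[
r_Q^{-k-1}\int_{W_Q}|F-U|\le C\int_Q(\lambda_1+H^\sharp)\,d\sigma,\qquad\text{where }
H^\sharp(\xi)=\sup_{\rho>0}\rho^{1-d}\int_{\Sigma\cap B(\xi,\rho)}H .
\]
The map $H\mapsto H^\sharp$ is bounded on $L^\infty$, and is of weak type $(1,1)$ from $\Sigma$ to
$\bd$ by the Vitali covering lemma. Thus $\|H^\sharp\|_2\le C\lambda_1\sigma(Q_0)^{1/2}$.
Now (\ref{tree}) follows from (\ref{b}), (\ref{subtract}) and the Cauchy--Schwarz inequality.
\end{proof}

\begin{proof}[\bf Proof of Lemma \ref{graph}]
The two sides of $\Sigma$ are treated alike, so we work above it. The argument is a perturbation
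from the half-space. For a smooth function $w$ above $\Sigma$, let
\[
\Tr w=\lim_{t\downarrow0}\nabla_y\big[(\nabla^{k-1}w)(y,\psi(y)+t)\big],
\]
if this limit exists in $L^2(\R^{d-1})$. It is an array $b=(b_{i,\alpha})$ indexed by $i<d$ and
$|\alpha|=k-1$, with entries in $\C^m$. For $\theta,\omega\in\R^{d-1}$, consider the spaces of arrays
\[
V_\theta=\{(c_{\alpha+e_i}+\theta_ic_{\alpha+e_d}):\ c_\gamma\in\C^m,\ |\gamma|=k\},\qquad
Z_\omega=\{(\omega_iz_\alpha):\ z_\alpha\in\C^m\}.
\]
Let $X_\psi$ be the closed subspace of those $b\in L^2$ for which $b(y)\in V_{\nabla\psi(y)}$ and
$\hat b(\omega)\in Z_\omega$ a.e. By the chain rule, $\Tr w\in X_\psi$.

We claim that, for small $\eta$,
\begin{equation}\label{close}
\dist(b,X_0)\le C\eta\|b\|_{L^2}\qquad\text{for }b\in X_\psi .
\end{equation}
An element $b$ of $V_\theta$ is unchanged if $(-\theta,1)^\gamma z$ is added to each $c_\gamma$,
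where $z\in\C^m$. So we may take $c_{ke_d}=0$. For small $\theta$ we then have $|c|\le C|b|$, and hence
$\dist(b,V_0)\le C|\theta||b|$. Next, for $\omega\ne0$ the array $(c_{\alpha+e_i})$ lies in
$Z_\omega$ exactly when $\sum c_\gamma x^\gamma/\gamma!$ is a polynomial in $\omega\cdot x'$ and
$x_d$. Writing $\alpha=(\alpha',\alpha_d)$, we find that
\begin{equation}\label{fiber}
V_0\cap Z_\omega=\{(\omega_i\,\omega^{\alpha'}z_{\alpha_d}):\ z_0,\dots,z_{k-1}\in\C^m\}.
\end{equation}
This space has constant dimension and depends continuously on $\omega/|\omega|$. By compactness,
$\dist(b,V_0\cap Z_\omega)\le C\dist(b,V_0)$ for $b\in Z_\omega$. Plancherel's theorem now gives
(\ref{close}).

Let $h=(h_\beta)\in L^2(\R^{d-1})$ be indexed by the $\beta$ with $|\beta|=k'$ and $\beta_d\le k-1$.
The formula
\[
\nabla^kU_h(x)=\sum_\beta\int_{\R^{d-1}}\nabla^kD^\beta\Gamma\big(x-(z,\psi(z))\big)h_\beta(z)\,dz
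\]
defines a solution $U_h$ above $\Sigma$, up to a polynomial of degree less than $k$. By the theory
of singular integrals on Lipschitz graphs \cite{Ca,CMM}, the function
$\sup_{t>0}|\nabla^kU_h(y,\psi(y)+t)|$ has $L^2$ norm at most $C\|h\|_{L^2}$, and the limit as
$t\downarrow0$ exists a.e. Thus $S_\psi h=\Tr U_h$ defines a bounded operator into $X_\psi$.

The limit is the sum of a principal value integral and of $h$ multiplied by a smooth function of
$\nabla\psi$. Expand the kernel of that integral in powers of $(\psi(y)-\psi(z))/|y-z|$. The $n$th
term is a Calder\'on commutator. Its norm is at most $C^{n+1}\eta^n$, by the analyticity of $\Gamma$,
\cite{Ca,CMM} and the method of rotations. It follows that
\begin{equation}\label{perturb}
\|S_\psi-S_0\|_{L^2\to L^2}\le C\eta .
\end{equation}

For $\psi=0$, the Fourier transform of $(S_0h)_{i,\alpha}$ is a fixed nonzero multiple of
\[
\omega_i\,\omega^{\alpha'}\sum_\beta N_{\alpha_d\beta_d}(\omega)\,\omega^{\beta'}\hat h_\beta(\omega),
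\qquad N_{jn}(\omega)=\int_\R\tau^{j+n}A(\omega,\tau)^{-1}d\tau .
\]
The integrals converge because $j,n\le k-1\le\ell-1$. By (\ref{LH}), $A^{-1}$ has positive definite
real part. Hence so does the block matrix $(N_{jn})_{0\le j,n\le k-1}$, which is therefore
invertible. As $k'\ge k-1$, each of the values $0,\dots,k-1$ occurs as $\beta_d$ for some $\beta$ with
$|\omega^{\beta'}|\approx|\omega|^{|\beta'|}$. By (\ref{fiber}) and homogeneity, $S_0:L^2\to X_0$ has
a bounded right inverse. Combining this with (\ref{close}) and (\ref{perturb}), we find for each
$b\in X_\psi$ an $h$ with $\|h\|\le C\|b\|$ and $\|b-S_\psi h\|\le C\eta\|b\|$. The error again lies
in $X_\psi$. For small $\eta$, iteration solves $S_\psi h=b$ with $\|h\|\le C\|b\|$.

Take $b=\Tr f$, and put $w=U_h-f$ and $H(y)=C\sup_{t>0}|\nabla^kw(y,\psi(y)+t)|$. Then $H$ has the
required norm. The derivatives of $w$ of order less than $k$ have vertical limits on $\Sigma$, a.e.\
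and in $L^2_{\rm loc}$. Since $\Tr w=0$, the limit of $\nabla^{k-1}w$ is constant, and we make it zero
by adding a polynomial to $U_h$. The limit of $\nabla^{k-2}w$ then has zero gradient, and we continue
in this way down to $w$ itself. Taylor's formula in $t$ finishes the proof.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{main}]
By Theorems \ref{dualI} and \ref{dualII}, statement 1 is equivalent to $(P)_{\ell-1,p'}$ for $\LL^t$,
and statement 3 to $(P)_{\ell,p}$ for $\LL$. Hence 1 and 3 are equivalent by (\ref{Pdual}).
Together they imply 2 by Theorem \ref{nec}. Finally, 2 implies 1 by Theorems \ref{suff} and
\ref{dualII}.
\end{proof}

\section{Proofs of Theorems \ref{interval} and \ref{lipschitz}}

\begin{proof}[\bf Proof of Theorem \ref{interval}]
By H\"older's inequality and Lemma \ref{improve}, the exponents $p$ for which an operator satisfies
$(H)_{k,p}$ form an interval $(1,p_+)$, possibly empty. So Theorem \ref{main} exhibits $\mathcal I$ as
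the intersection of two open intervals.

It remains to check $(H)_{\ell-1,p'}$ for $\LL^t$ when $p\ge2(d-1)/d$. Let $v$ be a null solution in
$B(\xi,4r)$. Put $w=\varphi\nabla^{\ell-1}v$, where $\varphi\in C_0^\infty(B(\xi,7r/2))$ equals $1$ on
$B(\xi,3r)$ and $|\nabla\varphi|\le C/r$. On $\Delta(\xi,r)$ we have
\[
(\nabla^{\ell-1}v)^*_r\le C\MM_0w\le CI_1|\nabla w| .
\]
Apply (\ref{adams}) with $p'$ in place of $p$. The restriction on $p$ says exactly that the
corresponding exponent $a_0$ is at most $2$. Thus (\ref{H}) follows from H\"older's inequality,
(\ref{cacc}) and (\ref{poincare}).
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{lipschitz}]
The $L^p$ norms of nontangential maximal functions with different apertures are comparable, so we
widen the regions $\gamma(\xi)$ as needed.

We begin with (\ref{usual}). The lower bound for $[f]_{\ell-1,p}$ follows by taking $\xi=\zeta$ in
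(\ref{hajlasz}), and that for $[f]_{\ell,p}$ follows from \cite{H}. For the upper bounds, the
Poincar\'e inequality on $\bd$ and telescoping give
\[
\fint_{\Delta(\xi,r)}|h-h(\xi)|\,d\sigma\le Cr\sup_{\rho\le Cr}\fint_{\Delta(\xi,\rho)}|\nabla_th|\,d\sigma
\]
for smooth $h$. By descending induction on $|\alpha|\le k-1$, we obtain
\[
\fint_{\Delta(\xi,r)}|D^\alpha(f-P_\xi)|\,d\sigma\le Cr^{k-|\alpha|}M(\nabla_t\nabla^{k-1}f)(\xi).
\]
Comparing the derivatives of $P_\xi$ and $P_\zeta$ on $\Delta(\zeta,|\xi-\zeta|)$ gives
(\ref{hajlasz}) for $|\alpha|\le k-1$ with $g=CM(\nabla_t\nabla^{k-1}f)$. When $k=\ell-1$, we add
$|\nabla^{\ell-1}f|$ to $g$ to cover $|\alpha|=k$. This proves (\ref{usual}).

Assume now the conditions of Theorem \ref{main}. Let $f$ be smooth and $w=u_f-f$. As
$|\nabla^\ell w|^2$ is integrable, $r^{1-d}\int_{B(\xi,r)}|\nabla^\ell w|^2\to0$ for $\sigma$-a.e.\ $\xi$.
At such points, (\ref{poincare}) and interior estimates show that $D^\alpha u_f\to D^\alpha f(\xi)$
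nontangentially for $|\alpha|\le\ell-1$. Integrating along nontangential paths, we deduce from
(\ref{S}) and (\ref{usual}) that
$\sum_{j\le k}\|(\nabla^ju_f)^*\|_p\le C\sum_{j\le k}\|\nabla^jf\|_p$.
Existence for general data follows by approximation, as in \cite[Section 6]{KS}. This argument applies
to both problems, each with its own operator and exponent.

For uniqueness, let $u,v$ be smooth in $\Omega$ with zero nontangential Dirichlet data. Suppose that
$\LL u$ and $\LL^tv$ have compact support, $(\nabla^\ell u)^*\in L^p$ and
$(\nabla^{\ell-1}v)^*\in L^{p'}$. Let $\varepsilon=2^{-n}$ be small. For a.e.\ $\xi$, at the points of
$\gamma(\xi)$ where $\delta\approx\varepsilon$, integration from the boundary and interior estimates give
\[
|\nabla^ju|\le C_j\varepsilon^{\ell-j}(\nabla^\ell u)^*(\xi)\quad(j\ge0),\qquad
|v|\le C\varepsilon^{\ell-1}(\nabla^{\ell-1}v)^*_{C\varepsilon}(\xi).
\]
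Therefore
\[
\Big|\int_\Omega(\LL u\cdot v-u\cdot\LL^tv)\Big|=\Big|\int_\Omega[\LL,\chi_n]u\cdot v\Big|
\le C\|(\nabla^\ell u)^*\|_p\,\|(\nabla^{\ell-1}v)^*_{C\varepsilon}\|_{p'},
\]
and the right hand side tends to zero by dominated convergence. By the existence part, $v=G^t\phi$
and $u=G\phi$ are admissible for $\phi\in C_0^\infty(\Omega)$. The first choice gives uniqueness for
the regularity problem, and the second for the Dirichlet problem.

For the converse statements, it suffices by (\ref{usual}) to see that the given solution $u$ with
smooth data $f$ is the variational one. If $(\nabla^\ell u)^*\in L^p$ with $p\ge2(d-1)/d$, then
$\nabla^\ell u\in L^2(\Omega)$ by (\ref{solid}). The traces of $D^\alpha u$, $|\alpha|\le\ell-1$, are then
its nontangential limits, and so $u=u_f$. If $A(\omega)$ is real and symmetric, both $L^2$ problems are
uniquely solvable \cite{PV,V}, and by the case just treated $u_f$ solves both. For an exponent below
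$2$, $u_f$ belongs to the class in which uniqueness is assumed. For an exponent above $2$, $u$ belongs
to the $L^2$ class. In either case $u=u_f$.
\end{proof}

\end{document}
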